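# A Solomon–Tits theorem for automorphisms of spherical buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplices that an automorphism of a spherical building maps to opposite simplices form its *opposite geometry*. For the building of a simple algebraic group over an infinite or sufficiently large finite field, we prove that the pure part of the opposite geometry of every automorphism is homotopy Cohen–Macaulay. The same holds for the chambers whose displacement lies in any Bruhat upper set. In particular, Phan geometries and Abramenko's complexes of chambers opposite a simplex are spherical in all types, including $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ and $\mathsf E_8$. With rational coefficients, 65 chambers per panel suffice in every rank. We also prove a conjecture of Neyt, Parkinson and Van Maldeghem on Ree–Tits octagons.

## Introduction

An automorphism $\theta$ of a spherical building $(\Delta,\delta)$ of type $(W,S)$ sorts the chambers by their *displacement* $\delta(C,C^\theta)\in W$. Neyt, Parkinson and Van Maldeghem [NPV] classified the *uniclass* automorphisms, whose displacements form one twisted conjugacy class. For these, the smallest and largest displacements are recorded by two dual diagrams whose ranks add up to $|S|$. The first diagram describes the fixed structure, which is again a thick building, called a Weyl substructure. The second describes the *opposite geometry* $\mathsf{Opp}(\theta)$, the set of simplices that $\theta$ maps to opposite simplices.

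The types occurring in $\mathsf{Opp}(\theta)$ are known for every automorphism [PVM], but its global structure has been determined only in special cases. In this paper we show that it satisfies the analogue of the Solomon–Tits theorem, whatever the automorphism.

Unless stated otherwise, $\Delta$ is the building of an absolutely simple algebraic group $G$ over a field $k$, of rank $n\ge3$. This includes every finite thick irreducible building of rank at least 3, and every thick building of type $\mathsf D_n$ ($n\ge4$) or $\mathsf E_n$. We write $q+1$ for the smallest size of a panel, so that $q=\infty$ if $k$ is infinite.

Ordered by inclusion, $\mathsf{Opp}(\theta)$ is a simplicial complex. For $q>2$ its dimension is $r-1$, where $r$ is the number of encircled orbits in the opposition diagram of $\theta$. Its *pure part* $\mathsf{Opp}^\circ(\theta)$ is the subcomplex generated by the simplices of that dimension.

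**Theorem 1.** *Let $\theta$ be a nontrivial automorphism of $\Delta$.*

1. *If $q\ge |W|^{2n+2}$, in particular if $k$ is infinite, then $\mathsf{Opp}^\circ(\theta)$ is homotopy Cohen–Macaulay. It has the homotopy type of a nonempty wedge of $(r-1)$-spheres.*
2. *If $q\geq 64$, then $\mathsf{Opp}^\circ(\theta)$ is Cohen–Macaulay over $\mathbb Q$.*

The bound in (2) depends on neither the type nor the rank. Part (1) comes from a result about the whole displacement spectrum. An *upper set* is a subset of $W$ that is upward closed in the Bruhat order.

**Theorem 2.** *Let $h\ge1$ and $q\ge h^2|W|^{2n+2}$. Let $\Omega_1,\dots,\Omega_h$ be nonempty sets of chambers, each of the form*
$$\{C\mid \delta(C,C^\theta)\in U\}\qquad\text{or}\qquad\{C\mid \delta(C_0,C)\in U\}\tag{$*$}$$
*for some automorphism $\theta$, chamber $C_0$ and upper set $U$. Then $\Omega_1\cap\dots\cap\Omega_h$ is nonempty and generates a homotopy Cohen–Macaulay subcomplex of $\Delta$.*

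**Corollary 3.** *If $q\ge|W|^{2n+2}$, then for every simplex $\alpha$ the chambers having a face opposite $\alpha$ generate an $(n-1)$-spherical complex.*

The passage to the pure part in Theorem 1 is necessary in general (Example 1.3), but not in the following two cases.

**Corollary 4.** *Suppose that either*

1. *$G$ is split and $\theta$ is the product of an algebraic automorphism and a nontrivial field automorphism, or*
2. *$\theta$ is nontrivial and uniclass, with Weyl substructure of rank $r_0$ (put $r_0=0$ if $\theta$ is anisotropic).*

*If $q\ge64$ then $\mathsf{Opp}(\theta)=\mathsf{Opp}^\circ(\theta)$, so Theorem 1 applies to the whole opposite geometry. In case (2) its dimension is $n-r_0-1$.*

Case (1) includes the Phan geometries of split groups, which are the opposite geometries of their unitary involutions.

Finally, the list of finite Weyl substructures in [NPV, §5] is complete apart from one case, which is conjectured there not to occur. We confirm this by a separate argument.

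**Theorem 5.** *No collineation of the Ree–Tits octagon of order $(2^{2e+1},2^{4e+2})$ has an ovoid as its fixed structure.*

Corollary 3 was proved for sufficiently thick buildings of classical type by Abramenko [Abr], as the key step towards finiteness properties of arithmetic groups. The restriction to classical types persists in recent applications [OVB]. Simple connectivity of Phan geometries is the basis of Phan theory (see [Gra]). Their sphericity was proved in type $\mathsf A_n$ by Devillers, Gramlich and Mühlherr [DGM], and in types $\mathsf B_n$ and $\mathsf C_n$ by Gramlich and Witzel [GW]. To our knowledge both sphericity problems were open in types $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ and $\mathsf E_8$, and no result covered arbitrary automorphisms. Related complexes were treated by von Heydebreck [vH] and Schulz [Sch], and rationally by Piterman and Welker [PW].

Our constants are far from optimal, and the bounds in [Abr, DGM, GW] are better where they apply. We do not treat infinite buildings that do not come from algebraic groups.

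The proof of Theorem 2 makes no distinction between types. We contract the complex along apartments through a generic chamber, and we choose that chamber afresh for each simplex so that only boundedly many apartments are needed at a time. Averaging over such cones in the full building is due to Gromov [Gro] and Lubotzky, Meshulam and Mozes [LMM], and building cones from bounded fillings appears in [KO]. Theorem 1(2) uses Garland's method in the form developed by Dymara and Januszkiewicz [DJ], Kassabov [Kas], and Grinbaum-Reizes and Oppenheim [GO]. Its rank 2 estimate follows an idea of Brouwer [Bro].

Section 1 contains background and describes how displacement varies along a panel. Section 2 gives the topological criterion, and Section 3 proves Theorem 2, Theorem 1(1) and the corollaries. Section 4 proves Theorem 1(2), and Section 5 proves Theorem 5.

## 1. Background and preliminary results

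### 1.1. Buildings and complexes

We use the standard theory of buildings [AB, Tit]. Types of simplices are subsets of $S$, and the chambers containing a simplex $\alpha$ of type $K$ form a residue $\mathsf{Res}(\alpha)$ of type $S\setminus K$. An $s$-panel is a residue of type $\{s\}$. If $\Delta$ is finite, it has $q_s+1$ chambers. We write $w_I$ for the longest element of $W_I$, and put $w_0=w_S$ and $N=\ell(w_0)$.

A *type system* is a family $\mathcal K$ of pairwise disjoint nonempty subsets of $S$. For a set $\Omega$ of chambers, let $\Omega_{\mathcal K}$ consist of the faces of members of $\Omega$ whose type is a union of members of $\mathcal K$. This is a pure simplicial complex of dimension $|\mathcal K|-1$, whose vertices are the faces with type in $\mathcal K$. If $\mathcal K$ consists of all singletons, it is the subcomplex generated by $\Omega$. Links have the same form:
$$\mathsf{lk}(\alpha)\cong(\Omega\cap\mathsf{Res}(\alpha))_{\mathcal K'},\tag{1.1}$$
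where $\mathcal K'$ consists of the members of $\mathcal K$ disjoint from the type of $\alpha$.

A complex of dimension $d$ is *spherical* if it is $(d-1)$-connected. A pure complex is *homotopy Cohen–Macaulay* if all its links are spherical, including the link of the empty simplex. It is *Cohen–Macaulay over $\mathbb Q$* if each link has reduced rational homology only in its top degree.

### 1.2. Displacement along a panel

Let $\sigma$ be the companion diagram automorphism of $\theta$, so that $\delta(C^\theta,D^\theta)=\delta(C,D)^\sigma$. The following is the usual description of the relative position of two panels (compare [NPV, §2.4]).

**Lemma 1.1.** *The displacements of the chambers of an $s$-panel $P$ lie in one double coset $\langle s\rangle v\langle s^\sigma\rangle$, where $v$ has minimal length.*

1. *If $sv\ne vs^\sigma$, then all but at most two chambers of $P$ have displacement $svs^\sigma$, the greatest element of the double coset.*
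2. *If $sv=vs^\sigma$, then $P$ and $P^\theta$ are parallel, and $\theta_P\colon C\mapsto\mathsf{proj}_P(C^\theta)$ is a permutation of $P$. Its fixed chambers have displacement $v$, and the others have displacement $sv$.*

*Proof.* In (1) there is a unique pair $(C_1,D_1)\in P\times P^\theta$ at distance $v$, and $\delta(C,D)=svs^\sigma$ whenever $C\in P\setminus\{C_1\}$ and $D\in P^\theta\setminus\{D_1\}$. In (2), for $C\in P$ and $D\in P^\theta$, we have $\delta(C,D)=v$ if $C=\mathsf{proj}_P D$ and $\delta(C,D)=sv$ otherwise. ∎

A set $\Omega$ of chambers of a finite building is *$\varepsilon$-dense* if $|P\setminus\Omega|\le\varepsilon|P|$ for every panel $P$ that meets $\Omega$. This property passes to intersections with residues and to gallery-connected components.

**Lemma 1.2.** *If $64\le q<\infty$, every set of the form $(*)$ is $\varepsilon$-dense with $\varepsilon=(\sqrt q+1)/(q+1)$.*

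*Proof.* It suffices to show that on each $s$-panel $P$, the function $\delta(C,C^\theta)$ or $\delta(C_0,C)$ takes a greatest value, with at most $\sqrt{q_s}+1$ exceptions. For $\delta(C_0,C)$ there is one exception. By Lemma 1.1 it remains to bound the number of fixed points of a nontrivial $\theta_P$.

The root groups stabilising $P$ induce on it a group $L_P$. This is either $\mathsf{PSL}_2(q_s)$ on the projective line, or $\mathsf{PSU}_3(q_0)$ on the Hermitian unital, with $q_s=q_0^3$. The map $\theta$ conjugates $L_P$ to $L_{P^\theta}$. The projection conjugates it back, because it commutes with the two root groups of a wall containing both panels.

Thus $\theta_P$ normalises $L_P$, and so lies in $\mathsf{P\Gamma L}_2(q_s)$ or $\mathsf{P\Gamma U}_3(q_0)$. A nontrivial element of these groups fixes at most $\sqrt{q_s}+1$ or $q_0+1$ points, respectively. ∎

### 1.3. Opposite geometries

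Let $\sigma_0$ be the opposition involution of $S$, and put $\tau=\sigma\sigma_0$. The type of a simplex in $\mathsf{Opp}(\theta)$ is $\tau$-stable. If $K$ is $\tau$-stable, then
$$\text{the type $K$ face of $C$ lies in }\mathsf{Opp}(\theta)\iff\delta(C,C^\theta)\in W_{S\setminus K}w_0\tag{1.2}$$
(see [PVM, Lemma 2.5]). The set $W_{S\setminus K}w_0$ is an upper set.

Let $J$ be the union of the types occurring in $\mathsf{Opp}(\theta)$. The cappedness theorem [PVM, Theorem 1] says that, for $q>2$, some simplex of type $J$ lies in $\mathsf{Opp}(\theta)$. Let $\mathcal K(\theta)$ be the set of $\tau$-orbits in $J$, so that $r=|\mathcal K(\theta)|$. Put $\Omega(\theta)=\{C\mid\delta(C,C^\theta)\in W_{S\setminus J}w_0\}$. Then $\Omega(\theta)$ is a nonempty set of the form $(*)$, and
$$\mathsf{Opp}^\circ(\theta)=\Omega(\theta)_{\mathcal K(\theta)}.\tag{1.3}$$
By (1.2), a chamber lies in $\Omega(\theta)$ if and only if its face of type $K$ lies in $\mathsf{Opp}(\theta)$ for each $K\in\mathcal K(\theta)$.

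**Example 1.3.** On $k^{2m+1}$ let $f$ be the sum of $x_0y_0$ and a nondegenerate alternating form in the other coordinates. The associated duality maps a subspace to an opposite exactly when $f$ is nondegenerate on it. This holds for the point $\langle e_0\rangle$ and for some lines, but for no line through $\langle e_0\rangle$. So $\mathsf{Opp}(\theta)$ is not pure.

## 2. Conical sets of chambers

In this section $\Delta$ is any spherical building of rank $n\ge2$.

**Definition 2.1.** A set $\Omega$ of chambers is *$m$-conical* if the following holds for every residue $R$ and every nonempty $Y\subseteq\Omega\cap R$ with $|Y|\le m$. There is a chamber $D\in R$, opposite in $R$ to every $C\in Y$, such that each apartment of $R$ spanned by $D$ and some $C\in Y$ lies in $\Omega$.

The next lemma is a variant of the standard proof of the Solomon–Tits theorem.

**Lemma 2.2.** *Let $Y$ be a nonempty finite union of apartments that all contain a chamber $D$, and let $\mathcal K$ be a nonempty type system. Then $Y_{\mathcal K}$ is spherical and has nonzero reduced homology in its top degree.*

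*Proof.* For a simplex $\alpha$, write $g(\alpha)$ for the chamber of $\mathsf{Res}(\alpha)$ nearest to $D$. Apartments are convex, so $g(\alpha)\in Y$ for every $\alpha\in Y_{\mathcal K}$. Put $J=\bigcup\mathcal K$, and order the facets $\beta$ of $Y_{\mathcal K}$ by nondecreasing distance from $D$ to $g(\beta)$.

Fix $\beta$ and let $I\subseteq J$ be the right descent set of $\delta(D,g(\beta))$. A face $\alpha$ of $\beta$ satisfies $g(\alpha)=g(\beta)$ if and only if its type contains $I$. If it does, every other facet containing $\alpha$ comes later than $\beta$. If it does not, the type $J$ face of $g(\alpha)$ is an earlier facet containing $\alpha$.

Hence the faces of $\beta$ not lying in earlier facets are exactly those containing the face whose type is the union of the members of $\mathcal K$ that meet $I$. The order is therefore a shelling, and $Y_{\mathcal K}$ is spherical.

Finally, $Y$ contains a chamber at distance $w_0w_{S\setminus J}$ from $D$. For its type $J$ face we have $I=J$, so this facet is attached along its whole boundary. ∎

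**Proposition 2.3.** *Let $\Omega$ be nonempty and $m$-conical, where $m=n!\,|W|^{n-2}$. For every nonempty type system $\mathcal K$, the complex $\Omega_{\mathcal K}$ is homotopy Cohen–Macaulay and has nonzero reduced homology in its top degree.*

*Proof.* The hypothesis passes to residues, so by (1.1) it suffices to prove that $\Omega_{\mathcal K}$ is spherical with nonzero top homology. The second claim follows from Lemma 2.2, because $\Omega$ contains an apartment. For the first we may assume that $r=|\mathcal K|\ge2$.

To each simplex $\alpha$ of $\Omega_{\mathcal K}$ with $j\le r-1$ vertices we attach a finite set $Y(\alpha)\subseteq\Omega$, by induction on $j$. Fix $C_0\in\Omega$ and put $Y(\emptyset)=\{C_0\}$. For $j\ge1$ choose $C_\alpha\in\Omega$ containing $\alpha$, and put
$$Y'(\alpha)=\{C_\alpha\}\cup\bigcup_{\alpha'}Y(\alpha'),$$
where $\alpha'$ runs over the $j$ maximal proper faces of $\alpha$. Apply Definition 2.1 to $Y'(\alpha)$, with $R$ the whole building, and let $Y(\alpha)$ be the union of the resulting apartments.

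We check that this is allowed. Let $m_j$ be the largest size of $Y'(\alpha)$ for $\alpha$ with $j$ vertices. Then $m_1\le2$ and $m_j\le1+j|W|m_{j-1}$. Hence $m_j\le(j+1)!\,|W|^{j-1}\le m$ for $j\le n-1$.

For nonempty $\alpha$, the complex $Y(\alpha)_{\mathcal K}$ contains $\alpha$, increases with $\alpha$, and is $(r-2)$-connected by Lemma 2.2. These complexes carry both the inclusion of the $(r-2)$-skeleton into $\Omega_{\mathcal K}$ and the constant map to a vertex of $\{C_0\}_{\mathcal K}$. By the carrier lemma [Bjö, Lemma 10.1] the two maps are homotopic. So $\Omega_{\mathcal K}$ is $(r-2)$-connected. ∎

## 3. Sets defined by displacement are conical

If $C$ and $D$ are opposite in a residue $R$ of type $I$, and $w\in W_I$, let $p_{C,w}(D)$ be the chamber at distance $w$ from $C$ in the apartment of $R$ that they span.

### 3.1. Infinite fields

**Proposition 3.1.** *If $k$ is infinite, then a finite intersection $\Omega$ of nonempty sets of the form $(*)$ is nonempty, and is $m$-conical for every $m$.*

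*Proof.* We may take $G$ adjoint. The chambers are the $k$-points of the variety $\mathcal F$ of minimal $k$-parabolic subgroups. By [Tit, Theorem 5.8], each automorphism of $\Delta$ is induced by an automorphism $\varphi$ of $k$ followed by a $k$-isogeny ${}^\varphi G\to G$. Thus $C^\theta=f({}^\varphi C)$ for some $k$-morphism $f\colon{}^\varphi\mathcal F\to\mathcal F$.

Let $\Phi$ consist of the identity and the finitely many field automorphisms that occur in the definition of $\Omega$. For a $k$-variety $X$, give $X(k)$ the topology induced from the Zariski topology by the embedding
$$\iota\colon X(k)\to\prod_{\varphi\in\Phi}{}^\varphi X,\qquad x\mapsto({}^\varphi x)_{\varphi\in\Phi}.$$
Points are closed, and $k$-morphisms are continuous. By the closure relations for the relative Bruhat decomposition [BT, §3], the condition $\delta(C,D)\in U$ is Zariski open on $(\mathcal F\times\mathcal F)(k)$. Hence the given sets are open.

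We claim that $k^d$ is irreducible in this topology. The closure $Z$ of the additive group $\iota(k^d)$ is an algebraic group. For $a\in k^\times$, multiplying the $\varphi$-th block of coordinates by $\varphi(a)$, for each $\varphi$, preserves $Z$ and hence $Z^\circ$. So $\iota^{-1}(Z^\circ)$ is a $k$-subspace of finite index in $k^d$. It is therefore all of $k^d$, and $Z=Z^\circ$ is irreducible.

Let $R$ be a residue and $C\in R$. Then $R$ is the set of $k$-points of a flag variety of a Levi quotient. The chambers opposite $C$ in $R$ form an open big cell. It is parametrised by the $k$-points $u$ of a unipotent group fixing $C$, whose underlying variety is an affine space. Any two big cells meet, since $R$ is thick, so $R$ is irreducible. Taking $R$ to be the whole building shows that $\Omega\neq\emptyset$.

Panels are infinite and irreducible, so a panel meeting $\Omega$ contains at least two chambers of $\Omega$. Hence, if $C\in\Omega\cap R$, then for every $w\in W_I$ a gallery of reduced type $w$ leads from $C$ inside $\Omega$. So the image of $p_{C,w}$ meets $\Omega$.

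On the big cell we have $p_{C,w}(uD)=u\,p_{C,w}(D)$, so $p_{C,w}$ is continuous. Therefore $p_{C,w}^{-1}(\Omega)$ is nonempty and open in $R$. For a finite set $Y\subseteq\Omega\cap R$, any chamber in the intersection of these sets, over all $C\in Y$ and $w\in W_I$, is as required. ∎

### 3.2. Finite fields

**Proposition 3.2.** *Let $\Delta$ be finite and let $\Omega$ be nonempty and $\varepsilon$-dense, with $\varepsilon\ge1/q$.*

1. *The proportion of all chambers that lie outside $\Omega$ is at most $2N\varepsilon$.*
2. *If $m(N+1)|W|\varepsilon<1$, then $\Omega$ is $m$-conical.*

*Proof.* Let $C\in\Omega$. A uniformly random chamber at distance $w$ from $C$ is the end of a random gallery of fixed reduced type. At each step, a gallery that is still in $\Omega$ leaves it with probability at most $2\varepsilon$. So the end lies outside $\Omega$ with probability at most $2\varepsilon\ell(w)$. This proves (1).

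Now let $C\in\Omega\cap R$, where $R$ has type $I$, and choose $D\in R$ uniformly. Write $q_w$ for the number of chambers at distance $w$ from $C$. The probability that $D$ is not opposite $C$ in $R$ is at most
$$\sum_{1\ne w\in W_I}q_w^{-1}\le|W|/q\le|W|\varepsilon.$$
Given that $D$ is opposite $C$, the chamber $p_{C,w}(D)$ is uniformly distributed among those at distance $w$ from $C$. So the apartment spanned by $C$ and $D$ fails to lie in $\Omega$ with probability at most $\sum_{w\in W_I}2\varepsilon\ell(w)\le N|W|\varepsilon$.

Adding these bounds over at most $m$ chambers $C$ gives a total less than $1$, which proves (2). ∎

### 3.3. Proof of Theorem 2, Theorem 1(1) and the corollaries

*Proof of Theorem 2 and Theorem 1(1).* Put $\Omega=\bigcap_i\Omega_i$ and $m=n!\,|W|^{n-2}$. We show that $\Omega$ is nonempty and $m$-conical. For infinite $k$ this is Proposition 3.1.

For finite $k$, Lemma 1.2 shows that each $\Omega_i$ is $(2/\sqrt q)$-dense. So $\Omega$ is $\varepsilon$-dense with $\varepsilon=2h/\sqrt q\le2|W|^{-n-1}$. Proposition 3.2(1), applied to each $\Omega_i$, shows that $\Omega$ omits a proportion at most $2N\varepsilon<1$ of the chambers. Since $N+1\le|W|$ and $|W|\ge(n+1)!\ge4\,n!$, we also have
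$$m(N+1)|W|\varepsilon\le\tfrac14|W|^{n+1}\varepsilon<1.$$
So Proposition 3.2(2) applies.

Proposition 2.3 now applies to $\Omega_{\mathcal K}$ for every $\mathcal K$. Taking singletons gives Theorem 2, and (1.3) gives Theorem 1(1). ∎

*Proof of Corollary 3.* Let $\alpha$ have type $K$, and let $C_0$ contain $\alpha$. The chambers in question are those with $\delta(C_0,C)\in W_{S\setminus K}w_0$. ∎

*Proof of Corollary 4.* Let $\alpha\in\mathsf{Opp}(\theta)$ have type $K$. Choose $C\in\mathsf{Res}(\alpha)$ whose displacement $w\in W_{S\setminus K}w_0$ has maximal length. We must show that $C\in\Omega(\theta)$.

In case (1), each $\theta_P$ is a semilinear map with nontrivial field automorphism, so $\theta_P\ne1$. If $w\ne w_0$, there is $s\notin K$ with $\ell(sw)>\ell(w)$. By Lemma 1.1 the $s$-panel of $C$ then contains a chamber of longer displacement, a contradiction. So $w=w_0$.

In case (2), the displacements multiplied on the right by $w_0$ form a class of $\tau$-involutions with unique minimal element $w_{S\setminus J}$ [NPV, Corollary 2 and §2.3]. Suppose that $v=ww_0$ is not this element. By the length reduction theorem for twisted involutions [NPV, §1.3], there is $s\in S$ with $\ell(svs^\tau)=\ell(v)-2$. As $v\in W_{S\setminus K}$, we have $s\notin K$. The other chambers in the $s$-panel of $C$ have displacement $sws^\sigma$, of length $\ell(w)+2$, a contradiction.

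The dimension is given by the rank formula $r_0+r=n$ of [NPV, §2.3]. ∎

## 4. The finite case in arbitrary rank

Throughout this section $\Delta$ is finite, $q\ge64$ and $\varepsilon=9/65$. By Lemma 1.2, the set $\Omega(\theta)$ is $\varepsilon$-dense.

### 4.1. Angles between subspaces

For subspaces $V,V'$ of a finite-dimensional Euclidean space, put $\cos(V,V')=\|P_VP_{V'}-P_{V\cap V'}\|$, where $P$ denotes orthogonal projection. We use Kassabov's inequality [Kas, Lemma 4.2]: if $\cos(V_i,V_j)\le c_{ij}<1$, then
$$\cos(V_1\cap V_3,V_2\cap V_3)\le\frac{c_{12}+c_{13}c_{23}}{\sqrt{(1-c_{13}^2)(1-c_{23}^2)}}.\tag{4.1}$$
Part (2) of the next lemma is the decomposition theorem of [GO], which generalises a result of [DJ]. We include a proof.

**Lemma 4.1.** *Let $(V_s)_{s\in S}$ be subspaces of a finite-dimensional Euclidean space $V_\emptyset$, and put $V_I=\bigcap_{s\in I}V_s$. Let $\Lambda$ be a symmetric matrix with zero diagonal such that $\Lambda_{st}\ge\cos(V_s,V_t)$ for $s\neq t$ and $1-\Lambda$ is positive definite.*

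1. *For $s\ne t$ we have $\cos(V_{S\setminus\{s\}},V_{S\setminus\{t\}})\le\sum_{i\ge1}(\Lambda^i)_{st}$.*
2. *There are subspaces $V^I$, for $I\subseteq S$, such that $V_I=\bigoplus_{I'\supseteq I}V^{I'}$ for every $I$.*

*Proof.* Iterating (4.1) shows that the hypothesis passes to the family $(V_{I\cup\{s\}})_{s\notin I}$ in $V_I$. The matrix $1-\Lambda$ is replaced by its Schur complement at $I$, rescaled to have unit diagonal. Call this positive definite matrix $M^I$.

For (1), take $I=S\setminus\{s,t\}$. The off-diagonal entry of $M^I$ is $-B_{st}/\sqrt{B_{ss}B_{tt}}$, where $B=(1-\Lambda)^{-1}=\sum_{i\geq0}\Lambda^i$. Since $B_{ss},B_{tt}\ge1$, the claim follows.

For (2), consider the complex with terms $\bigoplus_{|I|=j}V_I$, whose differential $\partial$ lowers $j$ and is the alternating sum of the inclusions. Let $f=(f_I)$ have degree $j\ge1$, and expand $\|\partial f\|^2+\|\partial^*f\|^2$.

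For $|I|=j-1$ and distinct $s,t\notin I$, the cross terms between $f_s:=f_{I\cup\{s\}}$ and $f_t:=f_{I\cup\{t\}}$ in the two summands have opposite signs. They combine to
$$\pm\big(\langle f_s,f_t\rangle-\langle Pf_s,Pf_t\rangle\big),$$
where $P$ projects onto $V_{I\cup\{s,t\}}$. In absolute value this is at most $-M^I_{st}\|f_s\|\|f_t\|$. Discarding the diagonal terms of $\|\partial^*f\|^2$, we obtain
$$\|\partial f\|^2+\|\partial^*f\|^2\ \ge\sum_{|I|=j-1}\ \sum_{s,t\notin I}M^I_{st}\,\|f_{I\cup\{s\}}\|\,\|f_{I\cup\{t\}}\|.$$
The right side is positive unless $f=0$. So the complex is exact in positive degrees. The same holds for each family $(V_{I\cup\{s\}})_{s\notin I}$.

Let $V^I$ be a complement to $\sum_{s\notin I}V_{I\cup\{s\}}$ in $V_I$. By descending induction, the $V^{I'}$ with $I'\supseteq I$ span $V_I$. Exactness gives $\dim V^I=\sum_{I'\supseteq I}(-1)^{|I'\setminus I|}\dim V_{I'}$. By Möbius inversion, $\dim V_I=\sum_{I'\supseteq I}\dim V^{I'}$, so the sum is direct. ∎

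From now on put $\Lambda_{ss}=0$, and $\Lambda_{st}=\frac{16}{65}\cos(\pi/m_{st})$ for $s\ne t$. The Coxeter form of $W$ is positive definite, so $\|\Lambda\|<16/65<1/4$.

A residue of type $\{s,t\}$ is a biregular bipartite graph whose edges are its chambers. The second singular value of its degree-normalised biadjacency matrix is
$$0,\qquad\frac{\sqrt{q_s}}{q_s+1},\qquad\sqrt{\frac{q_s+q_t}{(q_s+1)(q_t+1)}}$$
for $m_{st}=2,3,4$ respectively [BCN, §6.5]. Each of these is at most $\Lambda_{st}$. For any connected bipartite graph, this singular value is the cosine between the two spaces of functions on edges that depend on only one end.

### 4.2. Connectivity

**Lemma 4.2.** *Any two nonempty $\varepsilon$-dense subsets of a residue $R$ intersect. In particular, every $\varepsilon$-dense subset of $R$ is gallery connected.*

*Proof.* Let $\eta_j$ be the largest proportion of the type $s$ vertices of a residue that lie in no chamber of a nonempty $\varepsilon$-dense subset. Here the maximum is over all residues whose diagram is connected with $j$ nodes, all such subsets, and all end nodes $s$. Thus $\eta_1\le\varepsilon$. We claim that $\eta_j<1/2$ for all $j$.

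Let $j\ge2$. The diagram is a tree with at most three ends, so there is an end node $t$ at distance at least $j/2$ from $s$. Apply Lemma 4.1(1) to the functions on the residue, with $V_u$ the functions constant on $u$-panels. The cosine between the functions of the type $s$ vertex and those of the type $t$ vertex is then at most
$$\lambda_j:=\sum_{i\ge j/2}4^{-i}=\tfrac43\,4^{-\lceil j/2\rceil}.$$

Let $A$ and $B$ be the sets of vertices of types $s$ and $t$ of the dense subset, and let $a$ and $b$ be their proportions. Let $e$ be the proportion of chambers of the residue with one vertex in $A$ and one in $B$. Applying the definition of $\eta_{j-1}$ to the residues of the vertices in $A$ and in $B$ gives $e\ge(1-\eta_{j-1})\max(a,b)$. The cosine bound gives
$$e\le ab+\lambda_j\sqrt{a(1-a)b(1-b)}.$$

Suppose that $a\ge b$, the other case being symmetric. Then the square root is at most $a(1-b)$, and the two inequalities yield $1-a\le1-b\le\eta_{j-1}/(1-\lambda_j)$. Hence $\eta_j\le\eta_{j-1}/(1-\lambda_j)$. Since $\sum_{j\ge2}\lambda_j=5/9$, we conclude that $\eta_j\le\frac94\varepsilon<\frac12$.

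Now use induction on the rank of $R$, the case of rank $0$ being trivial. Let $s$ be an end node of a component of its diagram. By the claim, each of the two subsets contains more than half of the type $s$ vertices of $R$. So they share a vertex, and by induction they meet in its residue.

The last assertion follows because gallery-connected components are $\varepsilon$-dense. ∎

### 4.3. Proof of Theorem 1(2)

Let $\alpha$ be a simplex of $\mathsf{Opp}^\circ(\theta)$, let $R=\mathsf{Res}(\alpha)$ have type $I$, and put $\Omega=\Omega(\theta)\cap R$. In $V_\emptyset=\mathbb R^\Omega$, for $s\in I$, let $V_s$ be the space of functions constant on $\Omega\cap P$ for every $s$-panel $P$. By Lemma 4.2, for $I'\subseteq I$ the space $V_{I'}$ consists of the functions constant on the intersection of $\Omega$ with each residue of type $I'$.

We bound $\cos(V_s,V_t)$ by working in each $\{s,t\}$-residue $R'$ that meets $\Omega$. Call distinct $s,t$ *linked* if $m_{st}\ge3$ or if they lie in the same $\tau$-orbit.

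Suppose that $s$ and $t$ are not linked. Then $R'$ is a complete bipartite graph. Membership in $\Omega(\theta)$ is a conjunction of conditions, one for each orbit in $\mathcal K(\theta)$, and each condition involves at most one end of an edge of $R'$. So $\Omega\cap R'$ is again complete bipartite, and the cosine is $0$.

Suppose that $s$ and $t$ are linked. Start from the normalised biadjacency matrix of $R'$.

- Restricting to the vertices of $\Omega\cap R'$ does not increase the second singular value.
- Deleting the remaining edges outside $\Omega$ subtracts a matrix of norm at most $\varepsilon$, since at most a proportion $\varepsilon$ of the edges at each such vertex is deleted.
- Renormalising by the new degrees multiplies singular values by at most $(1-\varepsilon)^{-1}$.

Thus $\cos(V_s,V_t)\le(\Lambda_{st}+\varepsilon)/(1-\varepsilon)$.

Each node is linked to at most four others. The matrix of these bounds therefore has norm at most
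$$\frac{\|\Lambda\|+4\varepsilon}{1-\varepsilon}\le\frac{16+36}{56}<1,$$
and Lemma 4.1(2) applies to $(V_s)_{s\in I}$.

By (1.1) and (1.3), the link of $\alpha$ is $\Omega_{\mathcal K'}$, where $\mathcal K'$ is the set of $\tau$-orbits in $J\cap I$. Its augmented real cochain complex is
$$\bigoplus_{\mathcal L\subseteq\mathcal K'}V_{(S\setminus J)\,\cup\,\bigcup\mathcal L},$$
with signed inclusions as the differential and with $\mathcal L=\emptyset$ in top degree.

By Lemma 4.1(2), this complex is a direct sum over the sets $I'$ with $S\setminus J\subseteq I'\subseteq I$. The summand for $I'$ is $V^{I'}$ tensored with the augmented chain complex of the full simplex on $\{K\in\mathcal K'\mid K\subseteq I'\}$. It is exact unless that set is empty, and in that case it lies in top degree. So the link has reduced cohomology only in top degree. ∎

## 5. Ovoids in Ree–Tits octagons

*Proof of Theorem 5.* Let the octagon have order $(a,b)=(q,q^2)$, where now $q=2^{2e+1}$. Suppose that $\theta$ fixes every point of an ovoid $O$ and fixes no line. We use the trace method of Benson and Higman.

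Each line is at distance at most $3$, in the incidence graph, from a unique point of $O$. Counting lines gives $|O|=F:=1+a^2b^2$. Since no line is fixed, a point at distance $2$ or $4$ from $O$ is mapped to a point at distance $4$ or $8$ from itself, respectively.

Let $A=A_1,A_2,A_3$ be the distance matrices of the collinearity graph. Then
$$\operatorname{tr}\theta=F,\qquad\operatorname{tr}(\theta A)=\operatorname{tr}(\theta A_3)=0,\qquad\operatorname{tr}(\theta A_2)=a(b+1)F.$$
The relations $A^2=a(b+1)+(a-1)A+A_2$ and $AA_2=abA+(a-1)A_2+A_3$ give
$$\operatorname{tr}(\theta A^2)=2a(b+1)F,\qquad\operatorname{tr}(\theta A^3)=3a(a-1)(b+1)F.$$

The eigenvalues of $A$ are $a(b+1)$, $a-1\pm c$, $a-1$ and $-b-1$, where $c=\sqrt{2ab}$ is an integer [BCN, §6.5]. Let $y\in\mathbb Z$ be the trace of $\theta$ on the eigenspace for $a-1+c$. For $g(x)=(x+b+1)(x-a+1)(x-a+1+c)$ we obtain
$$g\big(a(b+1)\big)+y\,g(a-1+c)=\operatorname{tr}(\theta g(A))=(b+1)F\big((a+1)(1+c)+2ab\big).$$
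Writing $\rho=\sqrt{2q}$ and solving for $y$ gives
$$4y=(q+1-\rho)\big(2(q^5-1)+(q+1)(q^3-1)\rho\big).$$
If $q\ge8$ then $4\mid\rho$, so the right side is congruent to $2$ modulo $4$, a contradiction.

If $q=2$ then $y=26$, and the automorphism group is ${}^2\mathsf F_4(2)$. A point stabiliser acts on the five lines through that point as the Frobenius group of order $20$. So $\theta$ permutes the lines through each point of $O$ cyclically.

A suitable power of $\theta$ therefore has order $5$ and satisfies the same hypotheses, so we may assume that $\theta$ has order $5$. Its centraliser then has order $100$ [Atl]. The group is distance-transitive on points, so the eigenspaces of $A$ are irreducible. The orthogonality relations give $26^2\le100$, a contradiction. ∎
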